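\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Superpolynomially Many CCZ-Inequivalent APN Functions\\
with Boomerang Uniformity One in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}

\begin{abstract}
Let $q=p^n>3$ be odd. Koo and Kwon obtained almost perfect nonlinear (APN)
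functions with boomerang uniformity one by changing the value at zero of an
even perfect nonlinear (PN) function. We remove the evenness hypothesis: for
any PN function and any input, exactly $(q-1)/2$ changes of the value give an
APN function, and each of these has boomerang uniformity one after adding a
suitable term $mx$. We then change many values at once. For all odd $q$,
including primes, we obtain at least $q^{(3/16-o(1))\log_2q}$ pairwise
CCZ-inequivalent APN functions with boomerang uniformity one. If boomerang
uniformity two is allowed, the number of classes is doubly exponential in $n$
over infinitely many fields of each odd characteristic. It is at least
$2^{(1/6-o(1))q^{1/4}}$ when $4\mid n$, and at least $2^{(1/60-o(1))q^{1/2}}$
when $p=3$ and $n\equiv2\pmod4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q=p^n$ with $p$ an odd prime. The differential uniformity $\delta_F$
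\cite{Nyberg} and the boomerang uniformity $\beta_F$ \cite{Cid,Li} of a
function $F:\F_q\to\F_q$ measure its resistance to two standard attacks.
Functions with $\delta_F=1$ are called PN or planar, and those with
$\delta_F=2$ are called APN. An APN function in odd characteristic has
$\beta_F\ge1$ \cite[Corollary~3.10]{KKKK}. Since boomerang uniformity is not a
CCZ-invariant, we count classes as follows:
\[
 \N_j(q):=\#\{\text{CCZ classes on $\F_q$ containing an APN function $F$
 with $\beta_F\le j$}\}.
\]

APN functions in odd characteristic were derived from PN functions by Zha and
Hu \cite{ZhaHu} and by Xu, Cao and Xu \cite{XCX}. The first infinite families
with $\beta_F=1$ are due to Koo, Kwon, Ko and Kim \cite{KKKK}. They change the
sign of a Dembowski--Ostrom (DO) PN function on $\F_{3^n}$, $n$ odd, at the two
points $\pm1$, and add an affine term.

The closest earlier work is that of Koo and Kwon \cite{KK}. Let $g$ be an even
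PN function with $g(0)=0$, let $M$ be linear, and let $-\lambda\notin g(\F_q)$.
Their Theorem~3.1 shows that $g(x)+M(x)+\lambda(x^{q-1}-1)$ is APN, with
boomerang uniformity one whenever $M$ is a permutation. They deduce that
$\N_1(p^{15\ell})\ge3$, that $\N_1(p^{120r})\ge6$, and that
$\N_1(3^n)\ge\varphi(n)/2+4$ for odd multiples $n>15$ of $15$. More classes
follow by applying \cite[Corollary~5.6]{KK} to the semifields of
G\"olo\u{g}lu and K\"olsch \cite{GK}. This gives
$\N_1(q)\ge(\sigma(n)-1)(q^{1/4}-1)/(2n)$ for $4\mid n$, where $\sigma(n)$ is
the odd part of $n$. Over a prime field every PN function is quadratic
\cite{Gluck}, and the construction of \cite{KK} yields a single class. In
characteristic two, Kaspers and Zhou \cite{KZ} found exponentially many APN
classes in terms of $n$. All these bounds are at most polynomial in the field
size, and we know of no earlier superpolynomial bound for APN functions in any
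characteristic.

\paragraph{Main contributions.}
Theorem~\ref{thm:onepoint} treats a change of one value of an arbitrary PN
function at an arbitrary point. It determines the differential uniformity, and
it shows that boomerang uniformity one is always attainable in the APN case.
Theorem~\ref{thm:translate} gives conditions under which a constant can be
added to a DO PN function on a whole set $T$, producing an APN function with
boomerang uniformity one. Counting such sets leads to
Theorem~\ref{thm:count1}: for all odd $q$,
\begin{equation}\label{eq:main1}
 \log_2\N_1(q)\ge\tfrac3{16}(\log_2q)^2-O(\log q\,\log\log q).
\end{equation}
A second construction replaces $g$ by $c-g$ on a symmetric set. Here the set
may be any symmetric subset of a large piece of a conic, and
Theorem~\ref{thm:count2} gives
\begin{equation}\label{eq:main2}
 \log_2\N_2(q)\ge
 \begin{cases}
  q^{1/4}/6-O(\log^2q),&4\mid n,\\
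  q^{1/2}/60-O(\log^2q),&p=3,\ n\equiv2\pmod4.
 \end{cases}
\end{equation}
All implied constants are absolute. There are only $q^q$ functions on $\F_q$,
so \eqref{eq:main2} determines $\log\log\N_2(q)$ up to a constant factor for
these fields. We do not know whether $\N_1(q)$ is also doubly exponential.

Adding a constant on a subset is an instance of switching; see \cite{EP}. The
two modifications used here are suggested by the one-point change in \cite{KK}
and the sign change in \cite{KKKK}. The use of Weil's bound to extend a
configuration one point at a time goes back to Graham and Spencer \cite{GS}.
The norm-one subgroup used in Proposition~\ref{prop:ternary} also underlies the
cliques in Paley graphs found in \cite{GKSV}.

Section~\ref{sec:prelim} contains definitions and three lemmas.
Section~\ref{sec:construction} gives the general constructions, and
Section~\ref{sec:explicit} supplies sets to which they apply.
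Section~\ref{sec:ccz} counts CCZ classes, and Section~\ref{sec:conclusion}
states what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, ``linear'' and ``affine'' refer to $\F_p$. We write $\one_T$ for
the indicator of $T$, $d(F,f)$ for the Hamming distance, and $\chi$ for the
quadratic character of $\F_q$, with $\chi(0)=0$. A set $T$ is \emph{symmetric}
if $T=-T$.

Put $D_aF(x)=F(x+a)-F(x)$. Then $\delta_F$ is the largest size of a fiber of
$D_aF$ with $a\ne0$, and $\beta_F$ is the maximum over $a,b\in\F_q^*$ of
\[
 \beta_F(a,b)=\#\{(x,y):D_aF(x)=D_aF(y),\ F(y)-F(x)=b\}.
\]
An ordered pair $(x,y)$ with $x\ne y$ and $D_aF(x)=D_aF(y)$ is a
\emph{collision in row $a$}. Its \emph{step} is $t=y-x$ and its \emph{value} is
$b=F(y)-F(x)$. Thus $\beta_F(a,b)$ counts the collisions in row $a$ with value
$b$. Adding a linear map $M$ to $F$ leaves the collisions unchanged and
replaces each value $b$ by $b+M(t)$.

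\begin{lemma}\label{lem:steps}
If $\delta_F\le2$, two distinct collisions in the same row cannot have both the
same step and the same value.
\end{lemma}

\begin{proof}
Let $(x,x+t)$ and $(x',x'+t)$ be collisions in row $a$ with value $b$. Then
$D_tF$ takes the value $b$ at $x,x+a,x',x'+a$. Hence $\{x,x+a\}=\{x',x'+a\}$,
and $2a\ne0$ forces $x=x'$.
\end{proof}

A \emph{DO function} is a map $g(x)=\frac12L(x,x)$ with
$L:\F_q\times\F_q\to\F_q$ symmetric and bilinear. We have
\begin{equation}\label{eq:DO}
 g(x+y)=g(x)+g(y)+L(x,y),\qquad g(x+y)+g(x-y)=2g(x)+2g(y).
\end{equation}
Such a function is PN if and only if $L(a,\cdot)$ is bijective for all $a\ne0$.

\begin{lemma}[Weil; see {\cite[Theorem~5.41]{LN}}]\label{lem:weil}
If a monic $P\in\F_q[X]$ is not a square and has $e$ distinct roots in its
splitting field, then $|\sum_{x\in\F_q}\chi(P(x))|\le(e-1)\sqrt q$.
\end{lemma}

\subsection*{Graphs, Sidon sets, and equivalence}

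Let $\G_F=\{(x,F(x)):x\in\F_q\}$ and $\K=\{0\}\times\F_q$. Two functions are
\emph{CCZ-equivalent} \cite{CCZ} if an affine permutation of $\F_q^2$ maps one
graph onto the other. They are \emph{EA-equivalent} if this can be done with a
permutation whose linear part preserves $\K$.

A subset of $\F_q^2$ is a \emph{Sidon set} if each nonzero vector is a
difference of two of its points in at most one way. Each vector is then a sum
of an ordered pair of its points in at most two ways. If $f$ is PN, then $\G_f$
is a Sidon set whose nonzero differences are exactly the vectors outside $\K$.

The next lemma is a distance bound for PN functions, in the form that we need.
For earlier bounds of this kind see \cite[Section~4]{CS} and the work of
Coulter and Kaleyski cited there.

\begin{lemma}\label{lem:sidon}
Let $f$ be PN and let $S$ be a Sidon set with $S\not\subseteq\G_f$. Then
$|\G_f\setminus S|\ge(q-1)/4$. In particular, $F$ is not PN if
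$0<d(F,f)<(q-1)/4$.
\end{lemma}

\begin{proof}
Take $P\in S\setminus\G_f$, and put $R=\G_f\setminus S$ and $j=|R|$. At least
$q-j-1$ points $X\in\G_f\cap S$ satisfy $P-X\notin\K$. For each of them,
$P-X=U-V$ with $U,V\in\G_f$. Since $U\ne P$ and $S$ is a Sidon set, $U$ or $V$
lies in $R$. A given $U$ arises from at most one $X$, because $X-V=P-U\ne0$. A
given $V$ arises from at most two, because $X+U=P+V$. Thus $q-j-1\le3j$.
\end{proof}

\section{Constructions of APN functions with small boomerang uniformity}
\label{sec:construction}

\subsection{One-point modifications of arbitrary PN functions}

\begin{theorem}[Differential and boomerang uniformity]\label{thm:onepoint}
Let $q>3$, let $f:\F_q\to\F_q$ be any PN function, and let $x_0\in\F_q$. Put
\[
 \Sigma=\bigl\{\tfrac12\bigl(f(x_0+a)+f(x_0-a)\bigr):a\in\F_q^*\bigr\}.
\]
For $y_0\ne f(x_0)$, let $G$ agree with $f$ outside $x_0$ and satisfy
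$G(x_0)=y_0$.
\begin{enumerate}
\item[(i)] We have $|\Sigma|=(q-1)/2$ and $f(x_0)\notin\Sigma$. If
$y_0\in\Sigma$, then $\delta_G=3$. For the other $(q-1)/2$ values of $y_0$, the
function $G$ is APN.
\item[(ii)] If $y_0\notin\Sigma$, then $\beta_{G+M}\le2$ for every linear $M$,
and $G(x)+mx$ has boomerang uniformity one for some $m\in\F_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Translating the input, we may assume $x_0=0$.

(i) Put $\phi(a)=\frac12(f(a)+f(-a))$. If $\phi(a)=\phi(a')$ with $a\ne a'$,
then $D_{a-a'}f(a')=D_{a-a'}f(-a)$, so $a'=-a$. This proves the statements
about $\Sigma$.

For $a\ne0$, the map $D_aG$ agrees with the permutation $D_af$ except at $0$
and $-a$, where
\[
 D_aG(0)=f(a)-y_0,\qquad D_aG(-a)=y_0-f(-a).
\]
A fiber therefore has at most three points, and a fiber with three points
contains both $0$ and $-a$. This requires $y_0=\phi(a)$. Conversely, if
$y_0=\phi(a)$, the common value differs from $D_af(0)$ and $D_af(-a)$, so it is
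also taken at a third point. Finally, $D_aG$ can be a permutation only if
$D_aG(0)=D_af(-a)$, that is, if $2\phi(a)=y_0+f(0)$. This holds for at most two
$a$, and $q-1>2$. Hence $G$ is not PN.

(ii) Each two-element fiber of $D_aG$ contains $0$ or $-a$, so there are at
most two. The (step, value) pairs of the collisions in row $a$ are thus
$\pm(t_1,b_1)$ and $\pm(t_2,b_2)$, or fewer. A fiber contributes at most once
to each nonzero value, also after adding $M$. This gives $\beta_{G+M}\le2$.

For $M(x)=mx$, an entry $2$ in row $a$ requires
$b_1+mt_1=\varepsilon(b_2+mt_2)$ for some $\varepsilon=\pm1$. By
Lemma~\ref{lem:steps}, $(t_1,b_1)\ne\varepsilon(t_2,b_2)$, so each sign
excludes at most one $m$. The map $(x,y)\mapsto(x+a,y+a)$ matches the
collisions in rows $a$ and $-a$, preserving steps and values. Altogether at
most $2\cdot(q-1)/2=q-1$ values of $m$ are excluded. Any remaining value gives
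boomerang uniformity at most one, and hence exactly one.
\end{proof}

Take $f=g+M$ with $g$ even and $g(0)=0$, and take $x_0=0$. Then
$\Sigma=g(\F_q^*)$, and we recover the condition $-\lambda\notin g(\F_q)$ of
\cite[Theorem~3.1]{KK}. In this case that theorem also determines exactly which
$M$ give boomerang uniformity one.

\subsection{Modifications at many points}

\begin{theorem}[Exchanging part of the graph]\label{thm:exchange}
Let $f$ be PN and let $F$ differ from $f$ exactly on $T$. Put
$A=\G_F\setminus\G_f$ and $R=\G_f\setminus\G_F$. Suppose that
\begin{enumerate}
\item[(a)] $A=C+R$ or $A=C-R$ for some $C\in\F_q^2$;
\item[(b)] $(A+A)\cap(\G_f+\G_f)=\varnothing$.
\end{enumerate}
Then $\delta_F\le2$, and $F$ is APN if $0<|T|<(q-1)/4$. For each collision
$(x,y)$ in row $a$, one of the pairs $\{x,x+a\}$, $\{y,y+a\}$ has exactly one
point in $T$, and the other has none or two.
\end{theorem}

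\begin{proof}
Put $B=\G_F\cap\G_f$ and fix $v\notin\K$. Call a representation of $v$ as a
difference of two points of $\G_F$ \emph{pure} if both lie in $A$ or both lie
in $B$, and \emph{mixed} otherwise. By (a), $v$ has as many representations in
$A$ as in $R$. Since $R$ and $B$ are disjoint subsets of the Sidon set $\G_f$,
there is at most one pure representation.

Let $P,P'\in A$ and $X,X'\in B$. If $P-X=P'-X'$ with $P\ne P'$, then
$X-X'=P-P'$ is also a difference of two points of $R$, which is impossible. The
same applies to $X-P=X'-P'$. The equation $P-X=X'-P'$ contradicts (b). Hence
there is at most one mixed representation. This proves $\delta_F\le2$ and the
description of the collisions. The APN assertion follows from
Lemma~\ref{lem:sidon}.
\end{proof}

Let $f=g$ be a DO PN function, and let $F=g+h$ on $T$ and $F=g$ elsewhere. If
$x+y=u+v$ with $u,v\in T$, then \eqref{eq:DO} turns $F(u)+F(v)=g(x)+g(y)$ into
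$g(u-v)+2h(u)+2h(v)=g(x-y)$. Thus (b) follows from
\begin{equation}\label{eq:sum}
 g(u-v)+2h(u)+2h(v)\notin g(\F_q)\qquad(u,v\in T).
\end{equation}
The case $u=v$ also ensures that $h$ does not vanish on $T$.

We first take $A=C+R$.

\begin{theorem}[Boomerang uniformity one]\label{thm:translate}
Let $g$ be a DO PN function, let $c\in\F_q$, and let $T\subseteq\F_q$ with
$0<|T|<(q-1)/4$. Suppose that
\begin{enumerate}
\item[(T1)] $c\notin g(\F_q)$ and $T\cap(-T)=\varnothing$;
\item[(T2)] $g(u+v)+4c$ and $g(u-v)+4c$ lie outside $g(\F_q)$ for all distinct
$u,v\in T$;
\item[(T3)] $L(u-w,v-w)\ne c$ for all $u,v,w\in T$.
\end{enumerate}
Then $F=g+c\one_T$ is APN and $\beta_F=1$.
\end{theorem}

\begin{proof}
Since $g(2x)=4g(x)$, we have $4c\notin g(\F_q)$. With (T2), this gives
\eqref{eq:sum} for $h=c$. Also $A=(0,c)+R$, so $F$ is APN by
Theorem~\ref{thm:exchange}.

Fix $a\ne0$ and define $t\ne0$ by $L(a,t)=c$. With
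$\varepsilon(x)=\one_T(x+a)-\one_T(x)\in\{0,\pm1\}$, we have
\[
 D_aF(x)=g(a)+L\bigl(a,x+\varepsilon(x)t\bigr).
\]
Let $\{x,y\}$ be a two-element fiber. By Theorem~\ref{thm:exchange}, we may
label it so that $\varepsilon:=\varepsilon(x)\ne0$ and $\varepsilon(y)=0$. Then
$y=x+\varepsilon t$. Let $u$ be the point of $\{x,x+a\}$ in $T$, so that $u=x$
if $\varepsilon=-1$ and $u=x+a$ if $\varepsilon=1$. Put $w=u+\varepsilon t$ and
$v=w-\varepsilon a$. Then $\{v,w\}=\{y,y+a\}$ and $L(u-w,v-w)=L(t,a)=c$. By
(T3), the points $v,w$ do not both lie in $T$, so neither does. Consequently
\[
 F(y)-F(x)=F(w)-F(u)=b_z,\qquad
 b_z:=g(t)-c+L(z,t),\quad z:=\varepsilon u.
\]
By (T1), the element $z\in T\cup(-T)$ determines $\varepsilon$ and $u$, and
hence the fiber. The two collisions in this fiber have values $\pm b_z$.

It remains to show that $b_z\ne\pm b_{z'}$ for distinct $z,z'\in T\cup(-T)$.
The equality $b_z=b_{z'}$ would give $L(z-z',t)=0$, which is impossible. The
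equality $b_z=-b_{z'}$ would give $2g(t)+L(z+z',t)=2c$, and therefore
\[
 g(2t+z+z')=g(z+z')+4c.
\]
Here $z+z'$ is either $0$ or of the form $\pm u\pm v$ with distinct $u,v\in T$.
This contradicts (T1) or (T2). Thus $\beta_F\le1$, and equality holds because
$F$ is APN.
\end{proof}

We next take $A=C-R$. For a DO PN function $g$, an element $c\in\F_q$, and a
symmetric set $T$, define
\[
 F_T(x)=\begin{cases}c-g(x),&x\in T,\\ g(x),&x\notin T.\end{cases}
\]
Call a symmetric set $\U\subseteq\F_q^*$ \emph{reflectable} for $(g,c)$ if
\begin{enumerate}
\item[(R1)] $Q(u,v):=4c-3g(u)-3g(v)-L(u,v)\notin g(\F_q)$ for all $u,v\in\U$;
\item[(R2)] no three distinct points of $H:=\{\pm(c-2g(u)):u\in\U\}$ lie on an
affine $\F_p$-line.
\end{enumerate}
Symmetric subsets of a reflectable set are reflectable.

\begin{theorem}[Boomerang uniformity at most two]\label{thm:reflect}
Let $\U$ be reflectable for $(g,c)$, with $\ell=|\U|<(q-1)/4$.
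\begin{enumerate}
\item[(i)] $F_T$ is APN for every nonempty symmetric $T\subseteq\U$.
\item[(ii)] There are a linear map $M$ and a symmetric set $\U'\subseteq\U$
with $|\U'|/2\ge\ell/2-43\ell^3/q$ such that $\beta_{F_T+M}\le2$ for every
symmetric $T\subseteq\U'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $h=c-2g$ and $C=(0,c)$. Condition (R1) is exactly \eqref{eq:sum}. Since
$T$ is symmetric and $g$ is even, $A=C-R$. Apply Theorem~\ref{thm:exchange}.

(ii) We use the deletion method. Put $A_0=\{(u,c-g(u)):u\in\U\}$. This is a
Sidon set contained in $C-\G_g$ and disjoint from $\G_g$. A \emph{frame} is a
quadruple $(P_1,P_2,P_3,P_4)$ of points of $\G_g\cup A_0$ such that
\[
 P_3-P_1=P_4-P_2\notin\K,\qquad P_2-P_1\notin\K,
\]
and exactly one or exactly three entries lie in $A_0$. We call the frame
\emph{regular} or \emph{special}, respectively. Its row $a$ is the first
coordinate of $P_3-P_1$, and its step $t$ and value $b$ are given by
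$(t,b)=P_2-P_1$. By Theorem~\ref{thm:exchange}, a collision $(x,y)$ of any
$F_T$ in row $a$ yields a frame with the same row, step and value. Its entries
are the points of $\G_{F_T}$ above $x,y,x+a,y+a$.

We need three facts about frames.

First, each row has at most $4\ell$ frames of each kind. Indeed, exactly one of
$(P_1,P_3)$ and $(P_2,P_4)$ has one entry in $A_0$ and one in $\G_g$. There are
$4\ell$ choices for the position and the point of this $A_0$-entry. The row
then determines its partner. The Sidon property of $\G_g$ or $A_0$ determines
the other pair.

Second, there are at most $4\ell^2$ special frames in all. Let $X$ be the entry
in $\G_g$. The relation $P_1+P_4=P_2+P_3$ reads $X+(C-Y)=P'+P''$, with
$Y\in\G_g$ and $P',P''\in A_0$. Now $X-Y=P''-(C-P')\ne0$, because
$C-P'\in\G_g$ and $P''\notin\G_g$. So the position of $X$ and the points
$P',P''$ determine $X$ and $Y$.

Third, consider a regular frame whose $A_0$-entry lies above $u$. The second
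coordinate of $P_1+P_4=P_2+P_3$ gives $L(a,t)=\pm h(u)\in H$. By (R2), any
three distinct steps of regular frames in one row are affinely independent over
$\F_p$.

Choose the linear map $M$ uniformly at random. Call a set of frames in one row
\emph{bad} if their steps are distinct, their numbers $b+M(t)$ are all equal,
and it consists either of two frames, at least one of them special, or of three
regular frames. A given pair is bad with probability at most $1/q$. By the
third fact, a given triple is bad with probability at most $1/q^2$. The
expected number of bad sets is therefore at most
\[
 \frac{4\ell^2\cdot8\ell}{q}+\frac{q-1}{q^2}\binom{4\ell}{3}
 \le\frac{43\ell^3}{q}.
\]
Fix $M$ with at most this many bad sets. For each bad set, choose an entry
$(u,c-g(u))\in A_0$ of one of its frames and remove $\pm u$ from $\U$. Let
$\U'$ be the set that remains.

Suppose that $T\subseteq\U'$ is symmetric and that $F_T+M$ has three collisions
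in one row with the same value. Their steps are distinct by
Lemma~\ref{lem:steps}, so their frames contain a bad set. But all $A_0$-entries
of these frames lie above $T$, contrary to the choice of $\U'$.
\end{proof}

\section{Explicit APN functions from fields and Dickson semifields}
\label{sec:explicit}

\subsection{Boomerang uniformity one from the square function}

\begin{proposition}\label{prop:square}
Let $g(x)=x^2$, let $c$ be a nonsquare, and let $k\ge1$ satisfy
$k4^k\le\sqrt q$. Then at least $q^k/(k!\,2^{k(k+1)})$ sets $T$ of size $k$
satisfy \textup{(T1)--(T3)}.
\end{proposition}

\begin{proof}
Let $T$ satisfy (T1)--(T3), with $0\le j=|T|<k$. We count the points that can
be added to $T$. Put $Z=T\cup(-T)$, so that $|Z|=2j$, and put
$P_z(X)=(X-z)^2+4c$ for $z\in Z$.

No product $\prod_{z\in S}P_z$ with $\varnothing\ne S\subseteq Z$ is a square.
To see this, take $\gamma\in\F_{q^2}$ with $\gamma^2=-4c$. The roots of $P_z$
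are $z\pm\gamma$, so a square product would force $S+\gamma=S-\gamma$. As $p$
is odd, $S+\gamma=S$, and $Z$ contains some $z,z+\gamma,z+2\gamma$. Since
$\gamma^2+4c=0$, condition (T2) shows that two elements of $Z$ differing by
$\gamma$ are negatives of each other. Then $z=-(z+\gamma)=z+2\gamma$, a
contradiction.

Expand $\sum_u\prod_{z\in Z}\frac12(1-\chi(P_z(u)))$, apply
Lemma~\ref{lem:weil}, and discard the at most $4j$ roots of the $P_z$. The
number of $u$ for which every $P_z(u)$ is a nonsquare is at least
\[
 \frac q{4^j}-\frac{\sqrt q}{4^j}\sum_{S\subseteq Z}2|S|-4j
 =\frac q{4^j}-2j\sqrt q-4j.
\]
We exclude the $2j+1$ elements of $Z\cup\{0\}$. Then $T\cup\{u\}$ has $j+1$
elements and satisfies (T1) and (T2).

Condition (T3) forbids $2(x-w)(y-w)=c$ for $x,y,w\in T\cup\{u\}$. The case
$w=u$ excludes at most $j(j+1)$ values of $u$. For $w\in T$, the case in which
exactly one of $x,y$ equals $u$ excludes at most $j(j-1)$ values, and the case
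$x=y=u$ excludes at most $2j$. Hence the number of valid extensions is at least
\[
 \frac q{4^j}-2j\sqrt q-(2j^2+8j+1)
 \ge\frac q{4^j}-3k\sqrt q\ge\frac q{4^{j+1}}.
\]
Here we used $2j^2+8j+1\le4k^2\le k\sqrt q$ and $q/4^j\ge4k\sqrt q$. Multiply
these bounds for $0\le j<k$ and divide by $k!$.
\end{proof}

\subsection{Reflectable sets in characteristic three}

\begin{proposition}\label{prop:ternary}
Let $q=r^2$, where $r$ is an odd power of $3$. Let $\Theta\subseteq\F_q^*$ be
the subgroup of order $r+1$, let $\U$ be its subgroup of index two, and let
$c\in\Theta\setminus\U$. Then $\U$ is reflectable for $(x^2,c)$.
\end{proposition}

\begin{proof}
Since $r\equiv3\pmod4$, the group $\U$ has even order and is symmetric. For
$x,y\in\Theta$ with $x+y\ne0$, we have $(x+y)^{r-1}=(xy)^{-1}$. Hence
$\chi(x+y)=1$ if and only if $xy\in\U$. It follows that every element of $c+\U$
is a nonsquare, whereas every difference of two elements of $\U$ is a square or
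zero. In characteristic three, $Q(u,v)=c+uv$, which proves (R1).

Next, $H\subseteq\pm(c+\U)$. Three distinct points of an $\F_3$-line have sum
zero. Suppose that three points $\pm(c+v_i)$, with $v_i\in\U$, form a line. If
the signs agree, then the $v_i$ form a line in $\Theta$. This is impossible,
because $(x+\tau y)^{r+1}=1$ is a quadratic equation in $\tau\in\F_3$ when
$y\ne0$. If the signs do not agree, we may relabel so that $c+v_1=v_3-v_2$.
This contradicts the first paragraph, and (R2) follows.
\end{proof}

\subsection{Reflectable sets in every odd characteristic}

Let $q=s^4$ and $E=\F_{s^2}$, and identify $\F_q$ with $E^2$ as an $\F_p$-space.
Write $\Nm(x)=x^{s+1}$ for $x\in E$. An element of $E^*$ is a square if and only
if its norm is a square in $\F_s$. Fix a nonsquare $\rho\in\F_s$ and put
\[
 S=\{\tau\in\F_s:X^2-\tau X+\rho\text{ is irreducible over }\F_s\}.
\]
The elements of $S$ are the traces of the $s+1$ elements of norm $\rho$, none
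of which lies in $\F_s$. Thus $|S|=(s+1)/2$.

For $\tau\in S$, let $\nu\in E$ have trace $\tau$ and norm $\rho$, so that $\nu$
is a nonsquare. The DO function of the associated Dickson semifield
\cite{Dickson} is
\[
 g(x,y)=(x^2+\nu y^{2s},\,2xy).
\]

\begin{lemma}\label{lem:dickson}
The function $g$ is PN, and its image is invariant under multiplication by
$\F_s^*$. For $\xi\in E$,
\[
 (\xi,2)\notin g(E^2)\quad\Longleftrightarrow\quad\tau-\Nm(\xi)\in S.
\]
\end{lemma}

\begin{proof}
We have $L((x,y),(x',y'))=2(xx'+\nu(yy')^s,\,xy'+yx')$. Suppose that this
vanishes for two nonzero arguments. Then $yy'\ne0$ and $x/y=-x'/y'$, so
$\nu=(x/y)^2(yy')^{1-s}$. This is impossible for a nonsquare, and so $g$ is PN.
Each element of $\F_s^*$ is $\theta^2$ for some $\theta\in E$, and then
$g(\theta x,\theta y)=\theta^2g(x,y)$.

The point $(\xi,2)$ is in the image if and only if $\xi=w+\nu w^{-s}$ for a
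nonzero square $w\in E$. Equivalently, $\xi w^s=e+\nu$ with $e=\Nm(w)$. Taking
norms gives
\begin{equation}\label{eq:norm}
 e^2+(\tau-\Nm(\xi))e+\rho=0,
\end{equation}
so $\tau-\Nm(\xi)\notin S$. Conversely, if $\tau-\Nm(\xi)\notin S$, then
\eqref{eq:norm} has two roots in $\F_s$ with product $\rho$. One root $e$ is a
nonzero square. Since $\Nm(\xi)e=\Nm(e+\nu)\ne0$, we can define $w$ by
$\xi w^s=e+\nu$. Then $\Nm(w)=e$, so $w$ is a square with the required property.
\end{proof}

\begin{proposition}\label{prop:dickson}
For every odd prime power $s$, there are $\tau\in S$, $c\in E^2$, and a
reflectable set $\U$ for $(g,c)$ with $(s+1)/3\le|\U|\le s+1$.
\end{proposition}

\begin{proof}
Let $\Theta=\{\kappa\in E:\Nm(\kappa)=1\}$. For a nonzero point $(x_0,y_0)$,
put $z_\kappa=(\kappa x_0,\kappa^{-1}y_0)$ for $\kappa\in\Theta$. These points
are distinct and nonzero, and $z_{-\kappa}=-z_\kappa$. Write
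$g(x_0,y_0)=(\xi,\eta)$. For $\kappa,\lambda\in\Theta$, put
$\mu=\kappa/\lambda+\lambda/\kappa\in\F_s$. Since $\kappa^{-s}=\kappa$,
\[
 g(z_\kappa)=(\kappa^2\xi,\eta),\qquad
 L(z_\kappa,z_\lambda)=(2\kappa\lambda\xi,\mu\eta).
\]
Using $\kappa^2+\lambda^2=\kappa\lambda\mu$, we obtain
\begin{equation}\label{eq:Q}
 Q(z_\kappa,z_\lambda)=4c-\bigl((3\mu+2)\kappa\lambda\xi,\ (\mu+6)\eta\bigr).
\end{equation}

\emph{Case $p=3$.} Choose distinct $\tau,\tau'\in S$ and $\xi\in E^*$ with
$\Nm(\xi)=\tau-\tau'$. The point $(\xi,0)$ equals $g(x_0,0)$ or $g(0,y_0)$ for
some $x_0$ or $y_0$, according as $\xi$ is a square or not. Take $\eta=0$ and
$c=(0,2)$. Then \eqref{eq:Q} equals $(\kappa\lambda\xi,2)$, which is outside
the image by Lemma~\ref{lem:dickson}. Thus (R1) holds for
$\U=\{z_\kappa:\kappa\in\Theta\}$.

\emph{Case $p\ge5$.} Choose $\alpha\in\F_s\setminus S$. Since $|S|>s/2$, the
sets $8S$ and $9\alpha-S$ meet. So $9\alpha=8\tau+\tau'$ for some
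$\tau,\tau'\in S$. Use this $\tau$ to define $g$, and choose $\xi$ with
$\Nm(\xi)=\tau-\alpha\ne0$. Then
\[
 \tau-\Nm(\xi)=\alpha\notin S,\qquad \tau-\Nm(3\xi)=\tau'\in S.
\]
The first relation allows us to choose $(x_0,y_0)$ with $g(x_0,y_0)=(\xi,2)$.
With $c=(0,8/3)$, equation \eqref{eq:Q} factors as
\[
 Q(z_\kappa,z_\lambda)=-\frac{3\mu+2}{3}\,(3\kappa\lambda\xi,\ 2).
\]
By the second relation and Lemma~\ref{lem:dickson}, this is outside the image
unless $3\mu+2=0$. The exception occurs when $\kappa/\lambda$ is a root of
$3X^2+2X+3$. These roots are inverse to each other and differ from $\pm1$. The
exceptional pairs therefore define a loopless graph of maximum degree at most
two on $\Theta/\{\pm1\}$. It has an independent set of size at least $(s+1)/6$.
The corresponding points $\pm z_\kappa$ form a set $\U$ satisfying (R1).

In both cases, all points of $H$ have first coordinate of norm $4\Nm(\xi)$, and
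their second coordinates take at most two values. An $\F_p$-line containing
three of them must have constant second coordinate. Along such a line, the norm
of the first coordinate is a polynomial of degree exactly two in the parameter.
It cannot take the same value three times, which proves (R2).
\end{proof}

\section{CCZ-inequivalence of the constructed APN functions}\label{sec:ccz}

\subsection{Recovering the underlying PN function}

The following result plays the role of \cite[Theorem~5.5]{KK} for arbitrary PN
functions and modifications at many points.

\begin{theorem}\label{thm:rigid}
Let $f,f'$ be PN and suppose that $d(F,f)+d(F',f')<(q-1)/4$. Every affine
permutation $\mathcal A$ with $\mathcal A(\G_F)=\G_{F'}$ satisfies
$\mathcal A(\G_f)=\G_{f'}$, and its linear part preserves $\K$. In particular,
if $F$ and $F'$ are CCZ-equivalent, then they are EA-equivalent and
$d(F,f)=d(F',f')$.
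\end{theorem}

\begin{proof}
The Sidon set $\mathcal A(\G_f)$ misses at most $d(F,f)+d(F',f')$ points of
$\G_{f'}$. By Lemma~\ref{lem:sidon}, it is contained in $\G_{f'}$, and hence
equal to it. The linear part of $\mathcal A$ then permutes the common set
$\F_q^2\setminus\K$ of nonzero differences of the two graphs. Finally,
$\mathcal A$ maps $\G_f\setminus\G_F$ onto $\G_{f'}\setminus\G_{F'}$.
\end{proof}

\begin{remark}
The functions of \cite{KK} and \cite{KKKK} lie at distance one and two from a
PN function. Hence our functions with $3\le|T|<(q-9)/4$ are inequivalent to all
of them.

Theorem~\ref{thm:onepoint} also yields classes outside those of \cite{KK}. Take
the Coulter--Matthews PN function $f(x)=x^{14}$ on $\F_{3^n}$, where $n>1$ and
$\gcd(n,6)=1$ \cite{CM}, and take $x_0=1$. By Theorem~\ref{thm:rigid}, an
equivalence with a function of \cite{KK} would make $f(1+x)$ the sum of an even
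function and a linear one. But $f(1+x)-f(1-x)$ contains the term $x^{13}$, so it
is not linear.
\end{remark}

\subsection{Lower bounds on the number of classes}

\begin{theorem}[Superpolynomially many classes with boomerang uniformity one]
\label{thm:count1}
Let $q=p^n$ be odd and let $k\ge1$ satisfy $k4^k\le\sqrt q$. Then
\[
 \N_1(q)\ge\frac{q^{k-1}}{n\,k!\,2^{k^2+k+1}}.
\]
Consequently, \eqref{eq:main1} holds.
\end{theorem}

\begin{proof}
Since $q\ge16k^2$, we have $2k<(q-1)/4$. There are $(q-1)/2$ nonsquares $c$. By
Theorem~\ref{thm:translate} and Proposition~\ref{prop:square}, at least
\[
 \frac{q-1}{2}\cdot\frac{q^k}{k!\,2^{k(k+1)}}
\]
distinct functions $x^2+c\one_T$ with $|T|=k$ are APN with boomerang uniformity
one. By Theorem~\ref{thm:rigid}, an equivalence between two of them stabilizes
the graph of $x^2$ and has a linear part preserving $\K$. It suffices to show
that there are at most $nq(q-1)$ such affine permutations.

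The $q$ maps $(x,y)\mapsto(x+v,y+2vx+v^2)$ act transitively on the graph of
$x^2$. A permutation of the above kind that fixes the origin has the form
$(x,y)\mapsto(M_1(x),M_2(y)+B(x))$, where $M_1,M_2,B$ are linear and
$M_1(x)^2=M_2(x^2)+B(x)$. Comparing $x$ with $-x$ gives $B=0$. Polarizing gives
$M_1(x)M_1(y)=M_2(xy)$. Hence $M_2=M_1(1)M_1$, and $M_1/M_1(1)$ is a field
automorphism. This leaves $n(q-1)$ possibilities, as required.

The largest permitted $k$ is $\frac14\log_2q-O(\log\log q)$. The logarithm of
the bound is then $k\log_2q-k^2-O(\log q\,\log\log q)$, which gives
\eqref{eq:main1}.
\end{proof}

\begin{theorem}[Doubly exponentially many APN classes]\label{thm:count2}
Let $q=p^n$ be odd.
\begin{enumerate}
\item[(i)] If $4\mid n$, then $\log_2\N_2(q)\ge q^{1/4}/6-O(\log^2q)$.
\item[(ii)] If $p=3$ and $n\equiv2\pmod4$, then
$\log_2\N_2(q)\ge q^{1/2}/60-O(\log^2q)$. Over these fields, the number of CCZ
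classes of all APN functions is at least $2^{q^{1/2}/4-O(\log^2q)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $q$ is large. A CCZ class contains at most
$|\mathrm{AGL}(2n,p)|<p^{4n^2+2n}=2^{O(\log^2q)}$ functions.
Theorem~\ref{thm:reflect} produces $2^{|\U'|/2}-1$ distinct APN functions
$F_T+M$ with boomerang uniformity at most two. Therefore a reflectable set of
size $\ell<(q-1)/4$ gives
\[
 \log_2\N_2(q)\ge\frac\ell2-\frac{43\ell^3}{q}-O(\log^2q).
\]

For (i), write $q=s^4$ and use Proposition~\ref{prop:dickson}. Then
$\ell/2\ge(s+1)/6$ and $\ell^3/q=O(1/s)$.

For (ii), write $q=r^2$. Take a symmetric subset of size
$\ell=2\lfloor r/24\rfloor$ of the set $\U$ in Proposition~\ref{prop:ternary}.
Then
\[
 \frac\ell2-\frac{43\ell^3}{q}\ge\frac r{24}-1-\frac{43r}{1728}>\frac r{60}-1.
\]
For the last assertion, apply Theorem~\ref{thm:reflect}(i) to all
$2^{(r+1)/4}-1$ nonempty symmetric subsets of $\U$.
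\end{proof}

\section{Conclusion and further directions}\label{sec:conclusion}

Neither evenness nor the restriction to a single point is needed to pass from
PN functions to APN functions with boomerang uniformity one. Every PN function
yields such functions, and the number of their CCZ classes exceeds every fixed
power of $q$ as $q$ runs through all odd prime powers. With boomerang
uniformity at most two, the number is doubly exponential in $n$ when $4\mid n$,
and for all even $n$ when $p=3$.

The strongest natural statement would be that $\N_1(q)\ge2^{q^{\epsilon}}$ for
some fixed $\epsilon>0$ and all large odd $q$. We have not proved this. It
would follow from Theorem~\ref{thm:translate} if one could find, for each large
$q$, a DO PN function and a set of size a fixed positive power of $q$
satisfying (T1)--(T3), since these conditions pass to subsets. For $x^2$, such a
set would be a very large clique in a graph of Paley type, so other semifields
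seem more promising. It also remains open whether \eqref{eq:main2} has an
analogue for odd $n$, or for $n\equiv2\pmod4$ when $p\ge5$.

\end{document}
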